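\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\alt}[2]{\langle #1\rangle_{#2}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\area}{area}

\title{Distances between words in Artin monoids and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36, 20F55; Secondary 52C35}

\begin{document}

\begin{abstract}
The distance between two words for the same element of an Artin monoid is the least number of braid moves that turns one into the other.
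Subword reversing bounds this distance from above.
For reduced words in a Coxeter group, the number of separating rank two subgroups bounds it from below.
Neither bound is exact.
We prove that, in every Artin monoid and Coxeter group of finite rank, both bounds are correct up to a constant factor.
We then ask how the factor depends on the group.
In symmetric groups the lower bound determines van Kampen area up to an absolute constant, and determines distance up to a factor linear in the rank.
For galleries in general hyperplane arrangements, the distance can be quadratic in the lower bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Tits, any two reduced words for an element of a Coxeter group $W$ are related by braid moves.
(Throughout, a commutation counts as a braid move.)
The same is true, by definition, of any two words for an element of the Artin monoid $A^+$.
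The least number of moves relating words $r$ and $r'$ is their distance $d(r,r')$.
This distance was studied by Autord and Dehornoy~\cite{AD} and by Reiner and Roichman~\cite{RR}.
No formula for it is known, and work on it has relied on two estimates.

The first estimate is an algorithm.
Subword reversing \cite{BS,Deh97} produces a particular sequence of moves from $r$ to $r'$, whose length we call $\rho(r,r')$.
The second estimate applies to reduced words.
Each move reverses the order of the reflections of one rank two parabolic subgroup, so the distance is at least the size of the set $L_2(r,r')$ of such subgroups that $r$ and $r'$ order differently.
Thus
\[|L_2(r,r')|\le d(r,r')\le\rho(r,r').\]
The question of when these estimates are optimal is a main theme of~\cite{AD}.
Both inequalities can be strict \cite{AD,RR}, so it is natural to ask whether the estimates at least have the right order of magnitude.
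In this paper we answer that question for every Coxeter group of finite rank.

\subsection{Summary of results}
Definitions are given in Sections~\ref{conventions} and~\ref{gallery sec}.
The main results are the following two theorems, proved in Section~\ref{lag sec}.

\begin{theorem}\label{main monoid}
Let $A^+$ be an Artin monoid of finite rank.
There is a constant $C$ such that any two words $r$ and $r'$ for the same element of $A^+$ satisfy
\[d(r,r')\le\rho(r,r')\le C\,d(r,r').\]
\end{theorem}

\begin{theorem}\label{main Coxeter}
Let $W$ be a Coxeter group of finite rank.
There is a constant $C$ such that any two reduced words $r$ and $r'$ for the same element of $W$ satisfy
\[|L_2(r,r')|\le d(r,r')\le\rho(r,r')\le C\,|L_2(r,r')|.\]
\end{theorem}

Theorem~\ref{main monoid} has content already for the monoid of positive braids on a fixed number of strands.
Theorem~\ref{main Coxeter} has content only when $W$ is infinite.
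Both proofs compare the prefixes of $r$ and $r'$ of equal length and measure how far they fall short of their least common multiple.

The second part of the paper concerns estimates that do not depend on the group.
The constant in Theorem~\ref{main monoid} must grow with the rank (Example~\ref{reversing example}), so reversing is of no use here, and we work with galleries in a hyperplane arrangement.
Write $\kappa(r,r')$ for the number of pairs of hyperplanes that galleries $r$ and $r'$ cross in opposite orders.
Write $\area(r,r')$ for the least number of cells in a van Kampen diagram bounded by $r$ and $r'$.

\begin{theorem}\label{area thm}
Any two minimal galleries with the same ends, in any real hyperplane arrangement or Coxeter group, satisfy
\[|L_2(r,r')|\le\area(r,r')\le128\,\kappa(r,r').\]
In particular, $\area(r,r')\le384\,|L_2(r,r')|$ for reduced words in every symmetric group.
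\end{theorem}

\begin{theorem}\label{Sn thm}
Reduced words $r$ and $r'$ for the same element of $S_n$ satisfy $d(r,r')\le1152\,n\,|L_2(r,r')|$.
\end{theorem}

The distinction between area and distance is real, and Theorem~\ref{main Coxeter} does not follow from properties shared by all arrangements.

\begin{theorem}\label{gap thm}
For each $p\ge1$ there is an arrangement of $4p+2$ planes in $\mathbb R^3$, and there are minimal galleries $r$ and $r'$ with the same ends, such that $|L_2(r,r')|=\kappa(r,r')=8p+1$ and $d(r,r')\ge2p^2$.
\end{theorem}

We have not tried to optimize the constants.

\subsection{Future directions}
One natural form of the question is not settled here.

\begin{problem}\label{open problem}
Is there a constant $C$, independent of $n$, such that $d(r,r')\le C\,|L_2(r,r')|$ for all pairs of reduced words for an element of $S_n$?
\end{problem}

Theorems~\ref{area thm} and~\ref{Sn thm} both fall short of this statement.
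The first replaces distance by area, and the second loses a factor of $n$.
By Theorem~\ref{gap thm}, a positive solution would have to use something special to reflection arrangements.

\subsection{Earlier work}
Autord and Dehornoy~\cite{AD} introduced the lower bound for symmetric groups and gave a criterion for reversing to be optimal.
Reiner and Roichman~\cite{RR} formulated the lower bound for hyperplane arrangements.
They used it to find the diameter of the graph of reduced words for the longest element in types $A$ and $B$.
Further results on diameters are due to Gaetz and Gao~\cite{GG}.
When commutations are free of charge, the analogous lower bound was studied by Bodini, Fernique, Rao and R\'emila~\cite{BFRR}, and Marc~\cite{Marc} has shown that the exact distance is NP-hard to compute.
Our results concern the distance in which all moves are counted.

The essential input to Part~I is the finite Garside family of Dehornoy, Dyer and Hohlweg~\cite{DDH}.
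It was known to give a bound on $\rho(r,r')$ that is quadratic in the length of the words.
Our bounds are in terms of the distance, which can be far smaller, and we know of no earlier estimate of this kind.
Part~II borrows two standard devices.
One is the filling of a loop by dyadic triangles, used for example in~\cite{Young}.
The other is Whitney's subdivision into pieces of size comparable to the local scale~\cite{Whitney}.

\bigskip
\centerline{\large\sc Part I: Estimates in a fixed monoid}

\section{Artin monoids and reversing}\label{conventions}

This section fixes notation and states the known results that we use.
Background on Coxeter groups can be found in \cite{AB,BB}.

\subsection{Artin monoids}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m(s,t)$ be the order of $st$.
Let $M\ge2$ be an upper bound for the finite values of $m(s,t)$.
Write $\alt{s,t}{k}$ for the alternating word $sts\cdots$ with $k$ letters.
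A \newword{move} replaces a factor $\alt{s,t}{m}$ of a word by $\alt{t,s}{m}$, where $s\ne t$ and $m=m(s,t)<\infty$.
The \newword{Artin monoid} $A^+$ is the monoid of words in $S$ modulo moves.
Moves preserve the length $\ell$.
The \newword{distance} $d(r,r')$ between two words for the same element is the least number of moves relating them.

Write $x\le y$ if $y=xz$ for some $z\in A^+$.
In this case $y$ is a \newword{multiple} of $x$ and $z$ is a \newword{suffix} of $y$.
The monoid $A^+$ is cancellative, and two elements with a common multiple have a least common multiple $x\vee y$ \cite{BS}.
Define $x\backslash y$ by $x\vee y=x\,(x\backslash y)$.
Cancellation gives $xy\vee xz=x(y\vee z)$, and hence
\begin{equation}\label{complement rule}
(xx')\backslash y=x'\backslash(x\backslash y),
\end{equation}
where one side is defined if and only if the other is.

The following is the main theorem of~\cite{DDH}, with the definition of a Garside family written out.

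\begin{theorem}\label{Garside}
There is a finite set $F\subseteq A^+$ containing $S$ with the following properties.
\begin{enumerate}
\item[(i)] Every suffix of an element of $F$ is in $F$.
\item[(ii)] If $x,y\in F$ have a common multiple, then $x\vee y\in F$.
\end{enumerate}
\end{theorem}

Fix such a set $F$, and let $N$ be the greatest length of its elements.
We use $F$ only through the next lemma.

\begin{lemma}\label{step}
Let $x,v\in A^+$ and $s\in S$, and suppose that $xs\vee v$ exists.
Then $xs\vee v=(x\vee v)f$ for some $f\in F$.
\end{lemma}

\begin{proof}
If $f\in F$ and $t\in S$ have a common multiple, then $t\backslash f$ is a suffix of $t\vee f$, so it is in $F$.
By \eqref{complement rule} and induction on $\ell(y)$, the element $y\backslash f$ is in $F$ whenever $f\in F$ and $y\backslash f$ is defined.
Now write $x\vee v=xy$.
Then $xs\vee v=xs\vee xy=x(s\vee y)=xy\,(y\backslash s)$, and $y\backslash s\in F$.
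\end{proof}

\subsection{Reversing}
Reversing acts on words in the letters $s$ and $s^{-1}$, for $s\in S$.
A \newword{trivial step} deletes a factor $s^{-1}s$.
An \newword{essential step} replaces a factor $s^{-1}t$, with $s\ne t$ and $m=m(s,t)<\infty$, by $\alt{t,s}{m-1}\alt{s,t}{m-1}^{-1}$.
The following theorem combines results of \cite{BS,Deh97}.
See~\cite{Deh11} for a survey.

\begin{theorem}\label{reversing}
Let $a$ and $b$ be words for elements $x$ and $y$ of $A^+$ that have a common multiple.
Then reversing $a^{-1}b$ terminates in a word $b'(a')^{-1}$, where $b'$ is a word for $x\backslash y$ and $a'$ is a word for $y\backslash x$.
The final word and the number $\rho(a,b)$ of essential steps are independent of the order of the steps.
The words $ab'$ and $ba'$ are related by a sequence of $\rho(a,b)$ moves.
\end{theorem}

When $x=y$, the words $a'$ and $b'$ are empty, so $d(a,b)\le\rho(a,b)$.
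Let $K$ be the maximum of $\rho(a,b)$ over all words $a$ and $b$ for elements of $F$ having a common multiple.
There are only finitely many such pairs of words.

\subsection{Reduced words}\label{reduced sec}
The reduced words for $w\in W$ are exactly the words for one element of $A^+$.
The elements of $A^+$ below that element form a copy of the interval $[e,w]$ in the right weak order.
The \newword{reflection sequence} of a reduced word $s_1\cdots s_\ell$ has $i$th entry $s_1\cdots s_i\cdots s_1$.
It lists the inversion set $\inv(w)$, and $u\le w$ if and only if $\inv(u)\subseteq\inv(w)$.

Let $r$ and $r'$ be reduced words for $w$.
Let $\kappa(r,r')$ be the number of pairs of reflections that occur in opposite orders in the two reflection sequences.
Let $L_2(r,r')$ be the set of finite rank two parabolic subgroups whose reflections all lie in $\inv(w)$ and are ordered differently by the two sequences.

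\begin{lemma}\label{kappa}
We have $|L_2(r,r')|\le d(r,r')$ and $\kappa(r,r')\le\binom M2|L_2(r,r')|$.
\end{lemma}

\begin{proof}
A move reverses a consecutive run in the reflection sequence.
The run consists of all the reflections of a rank two parabolic subgroup, and has at most $M$ entries.
Two distinct rank two parabolic subgroups share at most one reflection, so the move does not change the order within any other such subgroup.

Choose a shortest sequence of moves from $r$ to $r'$.
Then $L_2(r,r')$ is the set of subgroups reversed an odd number of times, and $\kappa(r,r')$ counts the pairs of reflections lying in these subgroups.
\end{proof}

\section{Lag and displacement}\label{lag sec}

In this section we attach two numbers to a pair of words and use them to prove Theorems~\ref{main monoid} and~\ref{main Coxeter}.
Let $r=s_1\cdots s_\ell$ and $r'=t_1\cdots t_\ell$ be words for $g\in A^+$.
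Let $u_k$ and $v_k$ be the elements represented by their prefixes of length $k$.
Define
\[\lambda_k=\ell(u_k\vee v_k)-k,\]
and let $\delta_k$ be the distance from $u_k$ to $v_k$ in the Hasse diagram of $\{x:x\le g\}$.
The \newword{lag} of the pair is $\Lambda=\sum_k\lambda_k$, and its \newword{displacement} is $\Delta=\sum_k\delta_k$.
The theorems follow from three inequalities.

\begin{prop}\label{rho lag}
$\rho(r,r')\le4K\Lambda$.
\end{prop}

\begin{prop}\label{lag disp}
$\Lambda\le\frac12N\Delta$.
\end{prop}

\begin{prop}\label{disp dist}
$\Delta\le\frac12M^2d(r,r')$.
If $r$ and $r'$ are reduced words, then also $\Delta\le2\kappa(r,r')$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{rho lag}]
Set $x_{i,j}=u_i\vee v_j$, so that $x_{i,j}=x_{i,j-1}\vee x_{i-1,j}$.
We organize the reversing of $r^{-1}r'$ on an $\ell\times\ell$ grid.
Put $a_{i,0}=s_i$ and $b_{0,j}=t_j$.
Recursively, let $b_{i,j}a_{i,j}^{-1}$ be the result of reversing $a_{i,j-1}^{-1}b_{i-1,j}$.
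By Theorem~\ref{reversing} and induction, these words are defined and represent elements satisfying
\[x_{i,j}=x_{i-1,j}\,a_{i,j}=x_{i,j-1}\,b_{i,j}.\]
Carrying out these reversings in row order reverses $r^{-1}r'$ completely.
Therefore $\rho(r,r')$ is the sum, over the cells $(i,j)$, of $\rho(a_{i,j-1},b_{i-1,j})$.

By Lemma~\ref{step}, all the words $a_{i,j}$ and $b_{i,j}$ represent elements of $F$.
Thus each cell contributes at most $K$.
Call a cell \newword{active} if its contribution is positive.
It remains to show that at most $4\Lambda$ cells are active.

If $(i,j)$ is active, then $a_{i,j-1}$ and $b_{i-1,j}$ are both nonempty.
For fixed $j$, the product $a_{1,j-1}\cdots a_{j-1,j-1}$ represents $v_{j-1}\backslash u_{j-1}$, so it has length $\lambda_{j-1}$.
Hence at most $\lambda_{j-1}$ cells $(i,j)$ with $i<j$ are active.
Summing over $j$, at most $\Lambda$ cells above the diagonal are active.
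Symmetrically, at most $\Lambda$ cells below the diagonal are active.

Finally, suppose $\lambda_{i-1}=\lambda_i=0$.
Then $u_{i-1}=v_{i-1}$ and $u_i=v_i$, so $a_{i,i-1}$ and $b_{i-1,i}$ are the same letter, and $(i,i)$ is not active.
At most $\Lambda$ of the numbers $\lambda_k$ are nonzero, so at most $2\Lambda$ diagonal cells are active.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lag disp}]
Let $y$ travel from $v_k$ to $u_k$ along a shortest path in the Hasse diagram.
The path stays below $g$, so $y\vee v_k$ always exists.
The number $\ell(y\vee v_k)$ starts at $k$ and ends at $k+\lambda_k$.
It does not increase at a downward step, and by Lemma~\ref{step} it increases by at most $N$ at an upward step.
The two ends of the path have equal length, so there are exactly $\delta_k/2$ upward steps.
Thus $\lambda_k\le N\delta_k/2$.
\end{proof}

For the last proposition we need the easy half of an inequality of Diaconis and Graham~\cite{DG}.

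\begin{lemma}\label{footrule}
Suppose two total orders on a finite set disagree on exactly $\kappa$ pairs.
Let $\pi(x)$ and $\pi'(x)$ be the positions of $x$ in the two orders, and let $I_k$ and $I'_k$ be the initial segments of size $k$.
Then
\[\sum_k|I_k\,\triangle\,I'_k|=\sum_x|\pi(x)-\pi'(x)|\le2\kappa.\]
\end{lemma}

\begin{proof}
The element $x$ lies in $I_k\,\triangle\,I'_k$ for exactly $|\pi(x)-\pi'(x)|$ values of $k$.
This number is at most the number of pairs containing $x$ on which the orders disagree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{disp dist}]
Displacement satisfies the triangle inequality, so for the first assertion we may assume that $r$ and $r'$ differ by one move.
Suppose the move acts on $m$ letters.
It changes only the $m-1$ prefixes that end strictly inside the altered factor.
For the $i$th of these, $\delta_k\le2\min(i,m-i)$.
The sum of these bounds is at most $m^2/2$.

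Now let $r$ and $r'$ be reduced words for $w$.
A shortest path from $u_k$ to $v_k$ in the Cayley graph of $W$ crosses exactly the walls of the reflections in $\inv(u_k)\,\triangle\,\inv(v_k)$, once each.
Every element on the path has its inversion set inside $\inv(u_k)\cup\inv(v_k)$, so the path stays in $[e,w]$.
Hence $\delta_k=|\inv(u_k)\,\triangle\,\inv(v_k)|$.
Apply Lemma~\ref{footrule} to the two reflection sequences.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main monoid} and~\ref{main Coxeter}]
Theorem~\ref{reversing} and Propositions~\ref{rho lag} and~\ref{lag disp} give $d(r,r')\le\rho(r,r')\le2KN\Delta$.
By Proposition~\ref{disp dist}, the right side is at most $KNM^2\,d(r,r')$.
For reduced words, Proposition~\ref{disp dist} and Lemma~\ref{kappa} show that it is at most $2KNM^2\,|L_2(r,r')|$.
The remaining inequality is part of Lemma~\ref{kappa}.
\end{proof}

The grid has $\ell^2$ cells, each requiring a bounded number of steps.
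Also, recording the order of each rank two subgroup maps the reduced words for $w$ into a hypercube, where the Hamming distance is $|L_2(r,r')|$.
We obtain the following.

\begin{cor}
In a fixed Artin monoid, a sequence of moves relating two equivalent words of length $\ell$, of length within a constant factor of the minimum, can be found in $O(\ell^2)$ reversing steps.
In a fixed Coxeter group, the graphs of reduced words embed in hypercubes with uniformly bounded distortion.
\end{cor}

\bigskip
\centerline{\large\sc Part II: Estimates independent of the group}

\section{Galleries}\label{gallery sec}

In this section we pass to hyperplane arrangements and prove a quadratic estimate with an absolute constant.

Let $U$ be an open convex subset of a real affine space, and let $\A$ be a set of hyperplanes that is locally finite in $U$.
Taking a product with a line if necessary, assume $\dim U\ge2$.
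The \newword{dual complex} has a vertex for each chamber, an edge for each face of codimension one, and a polygon for each face of codimension two.
A \newword{gallery} is an edge path in this complex.
It is \newword{minimal} if it crosses no hyperplane twice.
A \newword{move} replaces half of the boundary of a polygon by the other half.

For minimal galleries $r$ and $r'$ with the same ends, $d(r,r')$ is the least number of moves relating them.
Following~\cite{RR}, let $L_2(r,r')$ be the set of codimension two intersections $Z$ such that both galleries cross all the hyperplanes containing $Z$, but in different orders.
For any two galleries with the same ends, $\area(r,r')$ is the least number of polygons in a van Kampen diagram for the loop that they form.
The area of a closed gallery is defined in the same way.
For minimal galleries, a sequence of moves gives such a diagram, so $\area(r,r')\le d(r,r')$.

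For a Coxeter group, take $U$ to be the interior of the Tits cone and $\A$ to be the set of reflecting hyperplanes.
Then chambers correspond to elements of $W$, and polygons correspond to cosets of finite standard parabolic subgroups of rank two \cite[Section~2.6]{AB}.
Minimal galleries from $e$ are reduced words, and $d$, $\kappa$ and $L_2$ have their earlier meanings.

\begin{remark}
For reduced words, $\area(r,r')$ is also the area of the word $r(r')^{-1}$ in the standard presentation of the Artin group.
Indeed, a diagram over that presentation maps cell by cell to the dual complex.
Conversely, orienting the edges of the dual complex by the weak order turns each polygon into a braid relation.
\end{remark}

A generic line segment in $U$ crosses hyperplanes one at a time, and so traces a minimal gallery.
We call such a gallery \newword{straight}.

\begin{lemma}\label{straighten}
Let $r$ be a gallery of length $L$.
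Let $\sigma$ be the straight gallery joining generic points in the first and last chambers of $r$.
Then $\area(r,\sigma)\le L^2$.
If $r$ is minimal, then $d(r,\sigma)\le L^2$.
\end{lemma}

\begin{proof}
We argue by induction on $L$.
If $L\le1$, then $r=\sigma$.
Otherwise, cut $r$ into pieces of lengths $\lfloor L/2\rfloor$ and $\lceil L/2\rceil$.
Let $a$ and $c$ be the ends of the segment defining $\sigma$, and let $b$ be a generic point in the chamber where $r$ is cut.
Let $\sigma_1$ and $\sigma_2$ be the straight galleries from $a$ to $b$ and from $b$ to $c$.

A hyperplane meeting the triangle $abc$ separates two of its vertices, so it is crossed by $r$.
Thus $\A$ cuts the triangle along at most $L$ lines, which have at most $\binom L2$ crossing points.
By genericity, each crossing point is interior to the triangle and lies in a face of codimension two.
The dual of this subdivision is a van Kampen diagram, so $\area(\sigma_1\sigma_2,\sigma)\le\binom L2$.

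Suppose $r$ is minimal.
Then every hyperplane meeting the triangle separates $a$ from $c$.
Sweep the triangle by broken lines $azc$, where $z$ runs along a segment from $b$ to a generic point of $ac$.
A broken line with two segments crosses a hyperplane at most twice, so it crosses each of these hyperplanes exactly once.
It therefore traces a minimal gallery.
This gallery changes only when the broken line passes a crossing point, and then it changes by one move.
Each crossing point is passed once, so $d(\sigma_1\sigma_2,\sig ma)\le\binom L2$.

In both cases, apply induction to the two pieces of $r$.
The total is at most $\binom L2+\lfloor L/2\rfloor^2+\lceil L/2\rceil^2\le L^2$.
\end{proof}

If $r$ is closed, then $\sigma$ has length zero.
If $r$ and $r'$ have the same ends, we may use the same $\sigma$ for both.
This gives the following.

\begin{cor}\label{quadratic}
A closed gallery of length $L$ has area at most $L^2$.
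Two minimal galleries of length $L$ with the same ends are at distance at most $2L^2$.
\end{cor}

\section{Area}\label{area sec}

We now prove Theorem~\ref{area thm}.
The idea is to cut the loop formed by two galleries into pieces that are about as long as they are wide, and to apply Corollary~\ref{quadratic} to each piece.

\begin{proof}[Proof of Theorem~\ref{area thm}]
Let $Z\in L_2(r,r')$.
Forgetting the hyperplanes that do not contain $Z$ maps the loop formed by $r$ and $r'$ to a loop that goes once around the cycle of sectors about $Z$.
The boundary of a polygon maps to a contractible loop in this cycle unless the polygon is dual to a face contained in $Z$.
Every van Kampen diagram therefore has a polygon of that kind for each $Z\in L_2(r,r')$.
This proves the lower bound.

Let $u_0,\ldots,u_\ell$ and $v_0,\ldots,v_\ell$ be the chambers of $r$ and $r'$.
An even number $2h_k$ of hyperplanes separate $u_k$ from $v_k$.
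We have $h_0=h_\ell=0$ and $|h_{k+1}-h_k|\le1$, so $h_k\le\ell-k$.
By Lemma~\ref{footrule}, $\sum_kh_k\le\kappa(r,r')$.

Set $k_0=0$ and $k_{i+1}=k_i+\max(1,h_{k_i})$, stopping on reaching $\ell$.
For each $i$, join $u_{k_i}$ to $v_{k_i}$ by a minimal gallery.
When $h_{k_i}=0$ and $h_{k_i+1}=1$, choose the gallery from $u_{k_i+1}$ to $v_{k_i+1}$ that passes through $u_{k_i}$.
These galleries cut the loop into smaller loops, one for each pair $k_i,k_{i+1}$.

If $h_{k_i}=0$, the $i$th loop only retraces its steps, and has area zero.
Suppose $h=h_{k_i}>0$.
Then $h_{k_{i+1}}\le2h$, so the $i$th loop has length at most $h+h+2h+4h=8h$.
By Corollary~\ref{quadratic}, its area is at most $64h^2$.
On the other hand,
\[\sum_{k_i\le k<k_{i+1}}h_k\ \ge\ h+(h-1)+\cdots+1\ \ge\ \frac{h^2}2.\]
Summing over $i$ gives $\area(r,r')\le128\sum_kh_k\le128\,\kappa(r,r')$.
The last assertion of the theorem is Lemma~\ref{kappa} with $M=3$.
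\end{proof}

\section{Symmetric groups}\label{Sn sec}

The galleries used to cut the loop in Section~\ref{area sec} both rise and fall in the weak order, so that diagram need not come from a sequence of reduced words.
In this section we cut along joins instead.
Theorem~\ref{Sn thm} follows from the next two propositions, in which we use the notation of Section~\ref{lag sec}.

\begin{prop}\label{dist lag}
Two reduced words for the same element of any Coxeter group satisfy $d(r,r')\le48\Lambda$.
\end{prop}

\begin{prop}\label{Sn join}
If $u,v\in S_n$, then $\ell(u\vee v)-\ell(u)\le4n\,\ell(u^{-1}v)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{dist lag}]
The elements $y_k=u_k\vee v_k$ form a weakly increasing chain from $e$ to $w$.
Hence $\lambda_{k+1}\ge\lambda_k-1$ and $\lambda_k\le\ell-k$.
Set $k_0=0$ and $k_{i+1}=k_i+\max(1,\lambda_{k_i})$, stopping at $k_p=\ell$.
Write $a_i=\lambda_{k_i}$.
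As in Section~\ref{area sec}, $a_i^2\le2\sum_{k_i\le k<k_{i+1}}\lambda_k$.
Since $a_p=0$, we obtain $\sum_ia_i^2\le2\Lambda$.

Choose a reduced word $q$ for $w$ whose prefixes represent, among other elements, all of the $y_{k_i}$.
Let $q_i$ be a reduced word for $w$ that follows $r$ as far as $u_{k_i}$, continues to $y_{k_i}$, and follows $q$ from there.
Then $q_0=q$ and $q_p=r$.
The words $q_i$ and $q_{i+1}$ agree up to $u_{k_i}$ and after $y_{k_{i+1}}$.
The factors in between have length $\max(1,a_i)+a_{i+1}$.

If $a_i=a_{i+1}=0$, then $q_i=q_{i+1}$.
Otherwise, Corollary~\ref{quadratic} gives
\[d(q_i,q_{i+1})\le2\bigl(\max(1,a_i)+a_{i+1}\bigr)^2\le4a_i^2+8a_{i+1}^2.\]
Thus $d(r,q)\le12\sum_ia_i^2\le24\Lambda$.
The word $q$ was chosen symmetrically in $r$ and $r'$, so $d(r',q)\le24\Lambda$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sn join}]
Let $y=u\vee v$, and put $g=y^{-1}u$ and $g'=y^{-1}v$.
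Then $\ell(g)=\ell(y)-\ell(u)$ and $\ell(g')=\ell(y)-\ell(v)$.
If $g$ and $g'$ both had reduced words beginning with $s$, then $ys$ would be an upper bound for $u$ and $v$ smaller than $y$.
So $g$ and $g'$ have no common left descent.

Let $\pi_i$ and $\pi'_i$ be the positions of the value $i$ in the one-line notations of $g$ and $g'$.
We have shown that $\pi_i>\pi_{i+1}$ implies $\pi'_i<\pi'_{i+1}$.
For such $i$,
\[\pi_i-\pi_{i+1}\le|\pi_i-\pi'_i|+|\pi_{i+1}-\pi'_{i+1}|.\]
The two one-line notations disagree on exactly $\delta=\ell(u^{-1}v)$ pairs of values, so $\sum_i|\pi_i-\pi'_i|\le2\delta$ by Lemma~\ref{footrule}.
The positive differences $\pi_i-\pi_{i+1}$ therefore sum to at most $4\delta$.
It follows that $\pi_i-\pi_j\le4\delta$ whenever $i<j$.
Thus every inversion of $g$ occupies two positions at most $4\delta$ apart, and $\ell(g)\le4n\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sn thm}]
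Proposition~\ref{Sn join} gives $\Lambda\le4n\Delta$.
By Propositions~\ref{dist lag} and~\ref{disp dist} and Lemma~\ref{kappa},
\[d(r,r')\le192\,n\Delta\le384\,n\,\kappa(r,r')\le1152\,n\,|L_2(r,r')|.\qedhere\]
\end{proof}

\section{Examples}\label{examples}

We close with two constructions that mark the limits of the results above.

\subsection{Reversing in large rank}
The constant in Theorem~\ref{main monoid} cannot be chosen independently of the monoid.

\begin{example}\label{reversing example}
In the monoid of positive braids on $2k+3$ strands, let
\[x=s_{k+1}s_{k+2}\cdots s_{2k},\qquad y=s_ks_{k-1}\cdots s_1,\qquad z=s_{2k+2}.\]
The inversions of $x$ are the pairs $\{k+1,j\}$ with $k+1<j\le2k+1$.
Those of $y$ are the pairs $\{i,k+1\}$ with $i\le k$.
The join has these inversions together with all the pairs $\{i,j\}$, so it has length $k^2+2k$.
Thus $x^{-1}y$ reverses to a word $ba^{-1}$ in which $a$ and $b$ have length $k^2+k$.

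Let $r=xz^Tb$ and $r'=yz^Ta$.
The letter $z$ commutes with all the other letters involved.
Moving $z^T$ to the front and back again shows that $d(r,r')\le2kT+\rho(x,y)$.
Reversing, however, passes through $b^{-1}z^{-T}ba^{-1}z^Ta$.
From there it takes $T(k^2+k)$ essential steps to carry $z^{-T}$ across $b$, and as many to carry $z^T$ across $a^{-1}$.
Letting $T$ grow, we see that the constant for this monoid is at least $k+1$.
\end{example}

\subsection{An arrangement in three dimensions}
The last construction uses two families of parallel planes to prevent a pair of planes from changing places.

\begin{proof}[Proof of Theorem~\ref{gap thm}]
Use coordinates $(x,y,t)$.
Let $X$ and $Y$ be the planes $x=0$ and $y=0$.
For $1\le i\le p$, take the planes
\begin{align*}
P_i&:\ x+y+t=-i, & B_i&:\ t=-p-i,\\
Q_i&:\ x+y+t=i, & C_i&:\ t=p+i.
\end{align*}
No line lies in three of these planes.
Thus a move exchanges two consecutive planes in the crossing order of a gallery.

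Fix $L>2p$, and let $r$ be the gallery traced by the polygonal path through
\[(-L,-L,-L),\quad(2L,-L,-L),\quad(2L,-3L,L),\quad(2L,L,L).\]
It crosses $X$, then the $P_i$, then the $B_i$, then the $C_i$, then the $Q_i$, and finally $Y$.
Let $r'$ be its image under the exchange of $x$ and $y$.
The two galleries are minimal and have the same ends.
Their crossing orders differ only in that $X$ and $Y$ trade places.
Hence $|L_2(r,r')|=\kappa(r,r')=8p+1$.

Consider a sequence of moves from $r$ to $r'$.
Suppose that it never exchanges some pair $P_i,B_j$ and never exchanges some pair $C_k,Q_l$.
Every gallery in the sequence then crosses $P_i$ before $B_j$.
At any point of the face where it crosses $B_j$, we have $x+y>p+j-i>0$.
So at least one of $X$ and $Y$ is crossed before $B_j$.
Similarly, at any point of the face where it crosses $C_k$, we have $x+y<l-p-k<0$.
So at least one of $X$ and $Y$ is crossed after $C_k$.
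The planes $B_j$ and $C_k$ are parallel and are always crossed in that order.
Therefore $X$ and $Y$ are never consecutive, and no move exchanges them.
This is impossible, because $r$ and $r'$ cross them in opposite orders.

We conclude that the sequence exchanges all $p^2$ pairs $P_i,B_j$ or all $p^2$ pairs $C_k,Q_l$.
Each of these pairs has the same order in $r$ as in $r'$, so if it is exchanged at all, it is exchanged at least twice.
Thus $d(r,r')\ge2p^2$.
\end{proof}

By Theorem~\ref{area thm}, these galleries have $\area(r,r')\le128(8p+1)$.
The ratio of distance to area is therefore unbounded among arrangements in $\mathbb R^3$, although Theorem~\ref{main Coxeter} bounds it in each Coxeter group.

\end{document}
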